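\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\OO}{\mathcal O}
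\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ghat}{\widehat G}
\newcommand{\Ht}{\widetilde H}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\scn}{\mathrm{sc}}

\title[Excursion algebras at bad primes]{Excursion algebras of local fields at bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a non-archimedean local field $E$. We show that the integral excursion algebra of a discretization of the Weil group $W_E$ coincides with the excursion algebra of the quotient of $W_E$ by an open subgroup of inertia. It is therefore independent of the discretization, torsion included, which answers a question of Fargues and Scholze. We show that torsion does occur. We also study the map from the excursion algebra over $\Zl$ to the ring of invariant functions on the space of Langlands parameters. If $G$ is unramified or absolutely almost simple, with centre $Z$, then this map is an isomorphism if and only if $\ell$ does not divide the order of $\pi_0(Z)(E)$.
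\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The coefficients of the characteristic polynomials of the matrices $\rho(\gamma)$ are the most obvious conjugation invariant functions of a representation $\rho:\Gamma\to\GL_n$. Over $\QQ$ they generate all the invariant functions, and the relations between them come from identities for generic matrices \cite{procesi}. One may also start from the invariants of generic tuples and their identities, and use them as generators and relations to define a ring. This works for any reductive group and any coefficients, and the result is called the excursion algebra. It originates in the work of V.~Lafforgue \cite{Laf}, and it is the ring through which Fargues and Scholze \cite{FS} attach Langlands parameters to representations of $p$-adic groups. We study it at the primes which are excluded in their comparison theorem.

\subsection{Results}
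Let $E$ be a non-archimedean local field with residue field of order $q$ and characteristic $p$, and let $\ell\neq p$ be a prime. Let $W_E\supset I_E\supset P_E$ be the Weil group, the inertia group and the wild inertia group. Let $G$ be a connected reductive group over $E$. The Weil group acts on the pinned dual group $\Ghat$ through a finite quotient $Q$. We fix an open subgroup $P$ of $P_E$, which is normal in $W_E$ and has trivial image in $Q$.

A \emph{discretization} of $W_E/P$ is a subgroup $W$ generated by $P_E/P$, a lift of Frobenius and a lift of a topological generator of $I_E/P_E$. For a group $\Gamma$ mapping to $Q$ the excursion algebra is
\[
\Exc(\Gamma,\Ghat)=\colim_{F\to\Gamma}\OO(Z^1(F,\Ghat))^{\Ghat},
\]
where $F$ runs over finitely generated free groups mapping to $\Gamma$. Working over $\Zl$, Fargues and Scholze show in \cite[Proposition VIII.3.7]{FS} that the $\ell$-torsion free quotient of $\Exc(W,\Ghat)$ does not depend on $W$. Immediately afterwards they ask whether one has to pass to this quotient. The following version of Grothendieck's monodromy theorem shows that one does not. It holds over $\ZZ$.

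\begin{thm}[Theorem \ref{monodromy}]\label{intro_mon}
There is an open subgroup $I'$ of $I_E$, which contains $P$, is normal in $W_E$ and has trivial image in $Q$, such that for every discretization $W$ of $W_E/P$ the map
\[
\Exc(W,\Ghat)\to\Exc(W_E/I',\Ghat)
\]
is an isomorphism. In particular, $\Exc(W,\Ghat)$ is canonically independent of $W$.
\end{thm}

From now on the coefficient ring is $\Zl$. The theorem removes the flatness assumption from the universal property in \cite[Proposition VIII.3.7]{FS}.

\begin{cor}[Corollary \ref{universal}]
The algebra $\Exc(W,\Ghat)$ represents the functor of continuous pseudocharacters of $W_E/P$ on the category of all $\Zl$-algebras. Every such pseudocharacter is locally constant.
\end{cor}

These statements would follow from \cite{FS} if the excursion algebra were always torsion free. We show that it is not. Let $Z$ be the centre of $G$.

\begin{thm}[Theorem \ref{torsion}]\label{intro_tors}
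Let $G$ be split and almost simple, and assume that $\ell$ divides the order of $Z(E)$. If $G$ is neither $\SL_\ell$ nor a symplectic group $\Sp_{2n}$, then $\Exc(W,\Ghat)$ has non-zero $\ell$-torsion.
\end{thm}

The torsion is the kernel of the natural map
\[
c:\Exc(W,\Ghat)\to\OO(Z^1(W,\Ghat))^{\Ghat},
\]
whose target is the spectral Bernstein centre of level $P$. Let $Z^0$ be the maximal torus of $Z$ and let $\pi_0(Z)=Z/Z^0$. Its $\ell$-primary part $\pi_0(Z)_\ell$ is finite \'etale, and we view it as a Galois module. By \cite[Theorem VIII.3.6]{FS} the map $c$ is an isomorphism if $\pi_0(Z)_\ell=0$. At the remaining primes the answer depends on the Galois action.

\begin{thm}[Theorems \ref{iso} and \ref{not_onto}]\label{intro_comp}
Let $G$ be any connected reductive group over $E$.
\begin{enumerate}
\item If the trivial module $\Fl$ is not a composition factor of $\pi_0(Z)_\ell$, then $c$ is an isomorphism.
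\item If $\ell$ divides $[Z(E):Z^0(E)]$, then $c$ is not surjective.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary \ref{criterion}]
Assume that $G$ is unramified, or that $G$ is absolutely almost simple, or that $\ell$ does not divide $|Q|$. Then $c$ is an isomorphism if and only if $\ell$ does not divide the order of $\pi_0(Z)(E)$.
\end{cor}

For example, if $G=\SL_n$ then $c$ is an isomorphism exactly when $\ell\nmid\gcd(n,q-1)$. At the other primes it is not surjective, and if $n\neq\ell$ then it is not injective either.

We do not decide whether there is torsion for the two families excluded in Theorem \ref{intro_tors}. Nor do we treat the ramified groups which satisfy neither of the hypotheses in Theorem \ref{intro_comp}.

\subsection{What was known before}
The scheme $Z^1(W,\Ghat)$ is flat over $\Zl$ and independent of $W$ by the work of Dat--Helm--Kurinczuk--Moss \cite{DHKM}, Zhu \cite{zhu} and Fargues--Scholze \cite{FS}. Scholze \cite{motivic} has since given a canonical construction of the stack of parameters over $\ZZ[1/p]$. The map $c$ induces a universal homeomorphism on spectra and is an isomorphism after inverting $\ell$, see \cite[Section VIII.3]{FS}. The torsion free quotient of $\Exc(W,\Ghat)$ is thus a ring of functions on $Z^1(W,\Ghat)$, and this is how its independence of $W$ is proved. For the same reason the finiteness theorems of \cite{DHKM2} are stated for the reduced excursion algebra. Such arguments cannot reach the torsion, since a torsion element vanishes on every cocycle of $W$ with values in any ring.

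Pa\v{s}k\=unas and Quast \cite{PQ} show that all deformations of a pseudocharacter of a profinite group over a finite field of characteristic $\ell$ factor through a virtually pro-$\ell$ quotient. This does apply to non-reduced rings, but it allows inertia to have infinite image. Luo \cite{luo} has constructed pseudorepresentations which do not come from representations. His example concerns $\GL_n$, for which $c$ is always an isomorphism in our setting. Gaitsgory, Lin and Reeves \cite{GLR} describe the excursion algebras of varieties over finite fields with coefficients of characteristic zero. We are not aware of earlier results on the kernel or the cokernel of $c$ which go beyond those recalled above.

\subsection{How the proofs work}
For Theorem \ref{intro_mon} we embed the noetherian ring $\Exc(W,\Ghat)$ into a finite product of artinian local rings. In residue characteristic zero the usual Weil--Deligne argument applies. In positive residue characteristic we show that an artinian point of the excursion algebra is dominated by an artinian cocycle of a \emph{free} group, whose reduction is a cocycle of $W$. This uses the injectivity of completed local rings of GIT quotients \cite[Proposition 3.3]{PQ}, applied at points which need not be closed. On such a cocycle a generator of inertia has finite order.

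For part (1) of Theorem \ref{intro_comp} we lift pseudocharacters to a cover of $\Ghat$ to which the theorem of Fargues and Scholze applies. The lift lives on a finite extension of $W$, and the hypothesis makes this extension split. For part (2) we show that the central character of a parameter is not an excursion function. The point is that modulo $\ell$ the trivial pseudocharacter of a simply connected group does not change under twisting by the infinitesimal part of the centre. We prove this using a regular unipotent element.

For Theorem \ref{intro_tors} we write down a pair of elements of $\Ghat$ which violates the tame relation by an element of order $\ell$. Excursion functions detect the violation only to high $\ell$-adic order, and we find an invariant function which vanishes on all parameters and detects it sooner.

\subsection{Motivation}
It is the excursion algebra which acts on sheaves on $\mathrm{Bun}_G$ by construction, and it is used with torsion coefficients in \cite{feng} and \cite{lihuerta}. One would like this ring to be free of choices. One would also like to know when its action is an action of the spectral Bernstein centre. The groups $\SL_n$, and the symplectic and even orthogonal groups at $\ell=2$, are the examples to keep in mind.

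\section{Excursion algebras}\label{sec_exc}

The coefficient ring is $\ZZ$ or the ring of integers in a finite extension of $\Ql$. All the constructions below commute with flat base change. Let $Q$ be a finite group and let $H$ be a split connected reductive group with an action of $Q$ preserving a pinning. We write $T$ for the maximal torus of the pinning, $H_{\der}$ for the derived subgroup, $H^{\ab}$ for $H/H_{\der}$, and $\pi_1(H)$ for the quotient of $X_*(T)$ by the coroot lattice.

Abstract groups are always equipped with a homomorphism to $Q$. The affine scheme of $1$-cocycles $Z^1(\Gamma,H)$ carries the action $(h\cdot\phi)(\gamma)=h\phi(\gamma)\gamma(h)^{-1}$ of $H$. We put
\[
\Inv(\Gamma,H)=\OO(Z^1(\Gamma,H))^H,\qquad \Exc(\Gamma,H)=\colim_{F\to\Gamma}\Inv(F,H).
\]
The index category has finite coproducts, so it is sifted and the colimit of rings is also the colimit of the underlying modules. Let $c_H:\Exc(\Gamma,H)\to\Inv(\Gamma,H)$ be the natural map.

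\subsection{Presentations}
Let $F$ be a finitely generated free group. For $r\in\Ker(F\to Q)$ let $J(r)\subset\Inv(F,H)$ be the ideal consisting of the functions
\[
\phi\mapsto h(\phi,\phi(r))-h(\phi,1),\qquad h\in\OO(Z^1(F,H)\times H)^H.
\]
Let $R$ be the normal closure of $r_1,\dots,r_m\in\Ker(F\to Q)$ and let $\Gamma=F/R$. Let $F_1$ be the free product of $F$ with the free group on $y_1,\dots,y_m$. We define retractions $d_0,d_1:F_1\to F$ by $d_0(y_j)=1$ and $d_1(y_j)=r_j$, and use the same letters for the induced maps on functions. Note that $Z^1(F_1,H)=Z^1(F,H)\times H^m$, with the conjugation action on the second factor.

\begin{lem}\label{presentation}
The map $\Inv(F,H)\to\Exc(\Gamma,H)$ is surjective. Its kernel is the image of $d_1-d_0:\Inv(F_1,H)\to\Inv(F,H)$, and is equal to $\sum_jJ(r_j)$.
\end{lem}
\begin{proof}
The image $J$ of $d_1-d_0$ is an ideal, since this map is $\Inv(F,H)$-linear, and $J$ dies in the colimit. Every $F'\to\Gamma$ with $F'$ free lifts to $F$. The map $(d_0,d_1):F_1\to F\times_\Gamma F$ is surjective, so any two lifts are obtained from a single map $F'\to F_1$. They therefore induce the same map $\Inv(F',H)\to\Inv(F,H)/J$. These maps define an inverse of $\Inv(F,H)/J\to\Exc(\Gamma,H)$. The last assertion follows by changing the values of the $y_j$ one at a time.
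\end{proof}

\begin{cor}\label{rational}
If $\Gamma$ is finitely presented then $\Exc(\Gamma,H)$ is noetherian and $c_H\otimes\QQ$ is an isomorphism.
\end{cor}
\begin{proof}
The algebra $\Inv(F,H)$ is of finite type by \cite[Theorem 2]{seshadri}. The cokernel of $d_1-d_0:\OO(Z^1(F_1,H))\to\OO(Z^1(F,H))$ is $\OO(Z^1(\Gamma,H))$, and taking $H$-invariants is exact in characteristic zero.
\end{proof}

\subsection{Discretizations}
From now on $Q$, $P$ and $W$ are as in the introduction. Let $\sigma\in W_E/P_E$ be the chosen arithmetic Frobenius and let $\tau$ be the chosen generator of tame inertia. Then $W$ is an extension of
\[
B_q=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle\cong\ZZ[1/p]\rtimes\ZZ
\]
by the finite $p$-group $P_E/P$. In particular, $W$ is finitely presented. It is dense in $W_E/P$. Its profinite completion is $\Gal(E^{\mathrm{sep}}/E)/P$, since that of $B_q$ is the tame Galois group. We let $\deg:W\to\ZZ$ be the homomorphism which kills inertia and sends $\sigma$ to $1$. We will use the following result for several groups $H$.

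\begin{thm}[{\cite[Theorem VIII.3.6]{FS}}]\label{FSthm}
If $\pi_1(H)$ has no $\ell$-torsion then $c_H:\Exc(W,H)\to\Inv(W,H)$ is an isomorphism over $\Zl$.
\end{thm}

\section{Artinian coefficients}\label{sec_art}

In this section and the next the coefficient ring is $\ZZ$. Let $\Gamma=F/R$ be as in Lemma \ref{presentation}, let $X=Z^1(F,H)$ and let $X\sslash H=\Spec\Inv(F,H)$. By \cite[Theorem 3]{seshadri} the map $X\to X\sslash H$ is surjective on points with values in an algebraically closed field, and two such points have the same image if and only if their orbit closures meet.

\begin{prop}[Pa\v{s}k\=unas--Quast]\label{PQprop}
Let $\bar x$ be a geometric point of $X$ whose $H$-orbit is closed in its geometric fibre. Let $x\in X$ and $y\in X\sslash H$ be its images. Then the map $\widehat{\OO}_{X\sslash H,y}\to\widehat{\OO}_{X,x}$ is injective.
\end{prop}
\begin{proof}
This is proved in \cite[Proposition 3.3]{PQ} for every normal closed invariant subscheme of a linear representation of a reductive group over a quasi-excellent ring. Our $X$ is isomorphic to a power of $H$, so it is affine and smooth over $\ZZ$.
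\end{proof}

\begin{cor}\label{dominate}
Let $A$ be an artinian local ring and let $\theta:\Exc(\Gamma,H)\to A$ be a homomorphism. There are an artinian local ring $A'$ of the same residue characteristic and a cocycle $\phi\in Z^1(F,H(A'))$ such that:
\begin{enumerate}
\item the reduction of $\phi$ modulo the maximal ideal of $A'$ factors through $\Gamma$;
\item if $f\in\Inv(F,H)$ and $f(\phi)=0$, then $\theta(f)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $y\in X\sslash H$ be the image of $\Spec A$, and let $\bar x$ be a geometric point above $y$ with closed orbit. The points $(\bar x,1,\dots,1)$ and $(\bar x,\bar x(r_1),\dots,\bar x(r_m))$ of $X\times H^m$ have closed orbits, since they are the images of $\bar x$ under equivariant closed immersions. By Lemma \ref{presentation} they have the same image in $(X\times H^m)\sslash H$. They are therefore conjugate, and so $\bar x(r_j)=1$ for all $j$.

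Let $x$ be the image of $\bar x$ and let $\mathfrak a_n$ be the kernel of $\widehat{\OO}_{X\sslash H,y}\to\OO_{X,x}/\mm_x^n$. By Proposition \ref{PQprop} these ideals have zero intersection. Chevalley's lemma \cite[Lemma 7]{chevalley} says that a decreasing sequence of ideals with zero intersection in a complete noetherian local ring is eventually contained in any given power of the maximal ideal. Hence for large $n$ the ideal $\mathfrak a_n$ is killed by the map $\widehat{\OO}_{X\sslash H,y}\to A$ induced by $\theta$. We take $A'=\OO_{X,x}/\mm_x^n$ with its tautological cocycle.
\end{proof}

\section{The monodromy theorem}\label{sec_mon}

Choose an open subgroup $I_1$ of $I_E$, which is normal in $W_E$, has trivial image in $Q$ and satisfies $I_1\cap P_E=P$. Then $I_1/P$ maps isomorphically onto an open subgroup of the procyclic group $I_E/P_E$. For $M\ge1$ we define $I_M$ by $I_M/P=(I_1/P)^M$. These groups do not depend on $W$.

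The group $W\cap(I_1/P)$ is isomorphic to $\ZZ[1/p]$, and $w\in W$ acts on it as multiplication by $q^{\deg w}$. Let $v$ be a generator of this $\ZZ[1/p]$-module. The normal closure of $v^M$ in $W$ is $W\cap(I_M/P)$. As $W$ is dense, the quotient of $W$ by this subgroup is $W_E/I_M$. Write $W=F/R$ and lift $v$ to $\tilde v\in F$. By Lemma \ref{presentation} the map
\[
\Exc(W,H)\to\Exc(W_E/I_M,H)
\]
is surjective, and its kernel $K_M$ is the image of $J(\tilde v^M)$. If $M$ divides $M'$ then $K_{M'}\subset K_M$.

Fix a closed embedding $H\rtimes Q\hookrightarrow\GL_d$ and put $M_0=q^{d!}-1$. If $\phi$ is a cocycle of $W$ with values in a field, then $\phi(v)$ is conjugate to $\phi(v)^q$ in $\GL_d$. Its eigenvalues are thus permuted by the $q$-th power map, and so $\phi(v)^{M_0}$ is unipotent.

\begin{lem}\label{char0}
$K_{M_0}\otimes\QQ=0$.
\end{lem}
\begin{proof}
We use the standard construction of a Weil--Deligne representation. Let $A=\OO(Z^1(W,H))\otimes\QQ$ and let $\rho:W\to H(A)\rtimes Q$ be the universal homomorphism. The matrix $\rho(v^{M_0})-1$ is nilpotent, as it is so at every point. Let $N=\log\rho(v^{M_0})$. Then $\rho(w)N\rho(w)^{-1}=q^{\deg w}N$. Moreover, $\exp(xN)$ lies in $H(A[x])$, since this is true at every integer value of $x$.

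Write the image of $w\in W$ in $B_q$ as $\tau^a\sigma^n$ with $a\in\ZZ[1/p]$. Let $t:W\to\QQ$ be the multiple of the function $w\mapsto a$ which satisfies $t(v^{M_0})=1$. Then $t(ww')=t(w)+q^{\deg w}t(w')$, and hence
\[
\rho_x(w)=\exp\bigl((x-1)t(w)N\bigr)\rho(w)
\]
is a homomorphism $W\to H(A[x])\rtimes Q$. We have $\rho_1=\rho$, and $\rho_0$ factors through $W_E/I_{M_0}$. The latter group is an extension of $\ZZ$ by a finite group, so it has a central element $s$ of degree $n>0$ with trivial image in $Q$. Conjugation by $\rho_0(s)\in H(A)$ fixes $\rho_0$ and multiplies $N$ by $q^n$. It therefore takes $\rho_x$ to $\rho_{q^nx}$.

If $f\in\Inv(W,H)\otimes\QQ$, then the polynomial $f(\rho_x)\in A[x]$ is invariant under $x\mapsto q^nx$, and so is constant. Thus $f=f(\rho_1)=f(\rho_0)$. It follows that $\Inv(W,H)\to\Inv(W_E/I_{M_0},H)$ is injective after tensoring with $\QQ$, and we conclude by Corollary \ref{rational}.
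\end{proof}

\begin{lem}\label{artin}
If $A$ is an artinian local ring and $\theta:\Exc(W,H)\to A$ is a homomorphism, then $\theta(K_M)=0$ for some $M$.
\end{lem}
\begin{proof}
If the residue characteristic is zero then $A$ is a $\QQ$-algebra and Lemma \ref{char0} applies. Otherwise let $A'$ and $\phi$ be as in Corollary \ref{dominate}, and let $\kappa$ be the residue field of $A'$. By part (1) the reduction of $\phi(\tilde v)^{M_0}$ is unipotent. Since $\kappa$ has positive characteristic, this reduction has finite order and the kernel of $\GL_d(A')\to\GL_d(\kappa)$ has finite exponent. Hence $\phi(\tilde v^M)=1$ for some $M$. Every element of $J(\tilde v^M)$ then vanishes at $\phi$, and part (2) gives the assertion.
\end{proof}

\begin{thm}\label{monodromy}
There is an $M\geq1$ such that $\Exc(W,H)\to\Exc(W_E/I_M,H)$ is an isomorphism for every discretization $W$ of $W_E/P$. The same then holds for every multiple of $M$.
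\end{thm}
\begin{proof}
Fix $W$. A primary decomposition of zero embeds the noetherian ring $\Exc(W,H)$ into a finite product of artinian local rings. Lemma \ref{artin} shows that $K_M=0$ for some $M$, and hence for all its multiples $M'$. In particular, the maps $\Exc(W_E/I_{M'},H)\to\Exc(W_E/I_M,H)$ are isomorphisms. For any other discretization the assertion holds for some multiple of $M$, and therefore for $M$ itself.
\end{proof}

An $A$-valued \emph{pseudocharacter} of a group $\Gamma$ is a homomorphism $\theta:\Exc(\Gamma,H)\to A$. An element $f\in\OO((H\rtimes Q)^n)^H$ and a tuple in $\Gamma^n$ define an element of $\Exc(\Gamma,H)$. So $\theta$ gives functions $\theta_f:\Gamma^n\to A$, and these determine it. If $A$ is a $\Zl$-algebra and $\Gamma=W_E/P$, then $\theta$ is \emph{continuous} if each $\theta_f$ is, locally on $\Gamma^n$, a continuous map into a finitely generated $\Zl$-submodule of $A$.

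\begin{cor}\label{universal}
For every $\Zl$-algebra $A$, restriction is a bijection from continuous $A$-valued pseudocharacters of $W_E/P$ to $A$-valued pseudocharacters of $W$. All of them factor through $W_E/I_M$.
\end{cor}
\begin{proof}
Restriction is injective because $W$ is dense. By Theorem \ref{monodromy} every pseudocharacter of $W$ comes from the discrete quotient $W_E/I_M$ of $W_E/P$.
\end{proof}

\section{Central extensions}\label{sec_ext}

From now on the coefficient ring is $\Zl$. We fix a finite presentation $W=F/R$.

\begin{lem}\label{H2}
Let $N$ be an abelian group on which $W$ acts through a finite quotient. Then $H_2(W,N)[1/p]$ is isomorphic to the group of those $n\in N[1/p]$ which are fixed by inertia and satisfy $q\sigma n=n$. If $W=B_q$ then this holds without inverting $p$.
\end{lem}
\begin{proof}
The relator $\sigma\tau\sigma^{-1}\tau^{-q}$ is not a proper power, so the presentation of $B_q$ is aspherical \cite{lyndon}. Its Fox derivatives are $1-\tau^q$ and $\sigma-(1+\tau+\dots+\tau^{q-1})$. The group $H_2(B_q,N)$ is their common kernel on $N$, viewed as a right module through $n\cdot g=g^{-1}n$. In a finite quotient $\tau$ has order prime to $p$, since it is conjugate to $\tau^q$. The first condition is thus $\tau n=n$, and the second becomes $\sigma^{-1}n=qn$. For general $W$ we have $H_2(W,N[1/p])=H_2(B_q,N[1/p]^{P_E/P})$.
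\end{proof}

For a finite module $U$ the group $H^2(W,U)$ is Pontryagin dual to $H_2(W,U^\vee)$. We obtain:

\begin{cor}\label{H2cor}
\begin{enumerate}
\item If $N$ is a lattice on which $W$ acts through $Q$, then $H_2(W,N)$ is a finite $p$-group.
\item If $U$ is a finite $W$-module of $\ell$-power order, then $H^2(W,U)$ is dual to $\Hom(U,\mu_{\ell^\infty})^W$.
\item The homomorphism $W\to B_q$ has a section.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the group is finitely generated, and $q\sigma$ has no eigenvalue $1$. In (2) we use that $\sigma$ acts on $\mu_{\ell^\infty}$ as the $q$-th power. If $U$ is a finite $B_q$-module of $p$-power order, then $q\sigma$ is nilpotent on $U^\vee$, so $H^2(B_q,U)=0$. Part (3) follows by induction along the derived series of $P_E/P$.
\end{proof}

Let $S$ be a diagonalizable group of finite type with an action of $Q$. Restriction of cocycles to $R$ defines an exact sequence of diagonalizable groups
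\[
1\to Z^1(W,S)\to Z^1(F,S)\to\Hom_F(R,S)\to\HH(S)\to1,
\]
which serves as the definition of $\HH(S)$. Let $n$ be the rank of $F$. The exact sequence $0\to R^{\ab}\to\ZZ[W]^{n}\to\ZZ[W]\to\ZZ\to0$ identifies the character group of $\HH(S)$ with $H_2(W,X^*(S))$.

\begin{lem}\label{obstruction}
Let $1\to S\to\Ht\to H\to1$ be a $Q$-equivariant central extension of reductive groups. There is an $H$-invariant morphism $\ob:Z^1(W,H)\to\HH(S)$ such that $Z^1(W,\Ht)$ is a $Z^1(W,S)$-torsor over $\ob^{-1}(1)$. If $\Ht$ is a torus then $\ob$ is a homomorphism. If $S$ is a torus then $\ob^{-1}(1)$ is open and closed.
\end{lem}
\begin{proof}
Locally in the fppf topology a cocycle $\phi$ of $W$ in $H$ lifts to a cocycle of $F$ in $\Ht$, and the lifts form a torsor under $Z^1(F,S)$. The restriction of a lift to $R$ lies in $\Hom_F(R,S)$, and it does not change when the lift is conjugated. We let $\ob(\phi)$ be its class. A lift factors through $W$ if and only if it is trivial on $R$. This proves all but the last assertion. If $S$ is a torus then $\HH(S)$ is finite \'etale over $\Zl$ by Corollary \ref{H2cor} (1).
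\end{proof}

In this situation $Z^1(\Gamma,S)$ acts by pointwise multiplication on $Z^1(F',\Ht)$ for every $F'\to\Gamma$, commuting with $\Ht$. It thus acts on $\Exc(\Gamma,\Ht)$, functorially in $\Gamma$, and $c_{\Ht}$ is equivariant. We will use freely that taking invariants under a diagonalizable group is exact and commutes with colimits of modules.

\section{The comparison isomorphism}\label{sec_iso}

Let $\Pi$ be the subgroup of elements of $\ell$-power order in $\pi_1(H)$. If $H=\Ghat$ then $\pi_1(H)=X^*(Z)$, and so $\pi_0(Z)_\ell=\Hom(\Pi,\mu_{\ell^\infty})$. In this section we assume that
\begin{equation}\label{hyp}
\Hom(\Pi,\mu_{\ell^\infty})\text{ has no trivial composition factor.}
\end{equation}
By Corollary \ref{H2cor} (2) this implies that $H^2(W,U)=0$ for every finite module $U$ all of whose composition factors occur in $\Pi$.

We first suppose that there is a $Q$-equivariant retraction $\pi_1(H)\to\Pi$. The kernel of $X_*(T)\to\Pi$ is then the cocharacter lattice of a central cover
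\[
1\to S\to\Ht\to H\to1,\qquad X^*(S)=\Pi^\vee,
\]
and $\pi_1(\Ht)$ has no $\ell$-torsion.

Put $\widetilde X=Z^1(F,\Ht)$ and $\mathcal S=Z^1(F,S)$. With $F_1$ as in Lemma \ref{presentation} we have $Z^1(F_1,S)=\mathcal S\times S^m$ and $\Inv(F_1,\Ht)^{S^m}=\OO(\widetilde X\times H^m)^{\Ht}$. Let $D$ be the cokernel of
\[
d_1-d_0:\Inv(F_1,\Ht)^{S^m}\to\Inv(F,\Ht).
\]
It is a ring, and it surjects onto $\Exc(W,\Ht)$. The two maps $\widetilde X\to\widetilde X\times H^m$ which induce $d_0$ and $d_1$ are $\mathcal S$-equivariant. Hence $\mathcal S$ acts on $D$, and Lemma \ref{presentation} gives
\begin{equation}\label{D0}
D^{\mathcal S}=\Exc(W,H).
\end{equation}

Let $\mathfrak a\subset\ZZ[F]$ be the annihilator of $\Pi$; it also annihilates $S$. Let $R^+$ be the preimage of $\mathfrak aR^{\ab}$ in $R$ and let $W^+=F/R^+$. Every cocycle of $F$ in $S$ is trivial on $R^+$, so $Z^1(W^+,S)=\mathcal S$.

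\begin{lem}\label{section}
The homomorphism $W^+\to W$ has finite kernel and admits a section.
\end{lem}
\begin{proof}
The kernel $R/R^+$ is a finitely generated module over the finite ring $\ZZ[F]/\mathfrak a$. As a left module this ring embeds into a finite power of $\Pi$. The composition factors of $R/R^+$ thus occur in $\Pi$, and so $H^2(W,R/R^+)=0$.
\end{proof}

\begin{lem}\label{factor}
The map $\Inv(F,\Ht)\to D$ factors through $\Exc(W^+,\Ht)$.
\end{lem}
\begin{proof}
The group $W^+$ is finitely presented. By Lemma \ref{presentation} it is enough to show that for $w\in R^+$ and $h\in\OO(\widetilde X\times\Ht)^{\Ht}$ the function
\begin{equation}\label{difference}
\phi\mapsto h(\phi,\phi(w))-h(\phi,1)
\end{equation}
dies in $D$. Let $R_1$ be the kernel of $d_0:F_1\to F$. The map $d_1:R_1\to R$ is surjective and $F$-equivariant. Hence $w=d_1(w_1)$ for some $w_1\in R_1$ whose class lies in $\mathfrak aR_1^{\ab}$. A cocycle of $F_1$ in $S$ restricts to an $F$-equivariant homomorphism on $R_1$, so it kills $w_1$. It follows that $\psi\mapsto h(\psi|_F,\psi(w_1))$ is an $S^m$-invariant element of $\Inv(F_1,\Ht)$. Its image under $d_1-d_0$ is \eqref{difference}.
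\end{proof}

\begin{prop}\label{iso_split}
If \eqref{hyp} holds and $\Pi$ is a $Q$-equivariant direct summand of $\pi_1(H)$, then $c_H$ is an isomorphism.
\end{prop}
\begin{proof}
Let $s:W\to W^+$ be a section. The composite
\[
\Exc(W,\Ht)\xrightarrow{s}\Exc(W^+,\Ht)\to D
\]
is equivariant along $s^*:\mathcal S\to Z^1(W,S)$. By \eqref{D0} it induces a map
\[
\beta:\Exc(W,\Ht)^{Z^1(W,S)}\to\Exc(W,H).
\]
Let $\alpha$ be the natural map in the other direction. It is the restriction of $D\to\Exc(W,\Ht)$, so $\alpha\beta$ is the identity because $s$ is a section. By functoriality $\beta\alpha$ is the composite of $s:\Exc(W,H)\to\Exc(W^+,H)$ with the projection to $\Exc(W,H)$, which is again the identity. Thus $\alpha$ is an isomorphism.

The character group of $\HH(S)$ is dual to $H^2(W,\Pi)=0$. Lemma \ref{obstruction} therefore gives $\Inv(W,H)=\Inv(W,\Ht)^{Z^1(W,S)}$. So $c_H$ is obtained from $c_{\Ht}$ by taking $Z^1(W,S)$-invariants, and Theorem \ref{FSthm} applies to $\Ht$.
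\end{proof}

\begin{thm}\label{iso}
If \eqref{hyp} holds then $c_H$ is an isomorphism.
\end{thm}
\begin{proof}
Put $\pi=\pi_1(H)$ and choose $a$ with $\ell^a\Pi=0$. The sum of the obvious maps
\[
\pi'=\Pi\oplus\ell^a\pi\oplus X_*(T)\to\pi
\]
is surjective, and is bijective on torsion subgroups. Its kernel is thus a lattice. The lattice $X_*(T)\times_\pi\pi'$, with the coroots $(\alpha^\vee,0)$, defines a $Q$-equivariant central extension $H'$ of $H$ by a torus $S'$. We have $\pi_1(H')=\pi'$ and $H'_{\der}=H_{\der}$, so that $H'=H\times_{H^{\ab}}H'^{\ab}$. By Proposition \ref{iso_split} the map $c_{H'}$ is an isomorphism.

We claim that $Z^1(\Gamma,H'^{\ab})\to Z^1(\Gamma,H^{\ab})$ is a $Z^1(\Gamma,S')$-torsor if $\Gamma$ is finitely generated free or $\Gamma=W$. The first case is clear. In the second case the cokernel is killed by a power of $p$, by Lemma \ref{obstruction} and Corollary \ref{H2cor} (1). It is also killed by $\ell^a$, because $\pi\to\ell^a\pi\subset\pi'$ lifts the $\ell^a$-th power map of $H^{\ab}$ to $H'^{\ab}$. This proves the claim.

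Consider the map
\[
b:\colim_{F'\to W}\OO(Z^1(F',H))^{H_{\der}}\to\OO(Z^1(W,H))^{H_{\der}}
\]
and its analogue $b'$ for $H'$. Invariants commute with flat base change, and colimits of rings commute with tensor products. Hence $b'$ is the base change of $b$ along the torsor $Z^1(W,H'^{\ab})\to Z^1(W,H^{\ab})$, and $b$ is recovered from $b'$ by taking $Z^1(W,S')$-invariants. On the other hand, $c_H$ and $c_{H'}$ are obtained from $b$ and $b'$ by taking invariants under the torus $H'^{\ab}$. The two actions commute. So $c_H$ is obtained from the isomorphism $c_{H'}$ by taking $Z^1(W,S')$-invariants.
\end{proof}

\section{Central characters}\label{sec_cent}

Let $\iota:H_{\scn}\to H$ be the simply connected cover of $H_{\der}$ and let $T_{\scn}=\iota^{-1}(T)$. In this section $S$ is the $\ell$-primary part of $\Ker\iota$, and $k$ is an algebraic closure of $\Fl$.

\begin{lem}\label{vanishing}
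Let $f$ be a function on $H_{\scn,k}$ which is invariant under conjugation by $H_{\scn}(k)^Q$. Assume that $f(sg)=\chi(s)f(g)$ for a character $\chi$ of the group scheme $S$. If $f(1)\neq0$ then $\chi$ is trivial.
\end{lem}
\begin{proof}
Let $H_1$ be the product of those simple factors of $H_{\scn,k}$ whose scheme-theoretic centre has order divisible by $\ell$. It is stable under $Q$ and contains $S_k$.

We first find a regular unipotent element $u\in H_1(k)^Q$. Let $x_\alpha$ be the root homomorphisms given by the pinning. The subdiagram on a $Q$-orbit of simple roots is a disjoint union of copies of $A_1$ or of copies of $A_2$. In the first case we attach to the orbit the product of the $x_\alpha(1)$. The second case occurs only in type $A_{2n}$, so that $\ell$ is odd. We then attach to the orbit the product over its adjacent pairs $\{\alpha,\beta\}$ of
\[
x_\alpha(1)x_\beta(2)x_\alpha(1)=x_\beta(1)x_\alpha(2)x_\beta(1).
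\]
Let $u$ be the product of these elements over all orbits, in any order. It is fixed by $Q$, and it is regular because all its simple root coordinates are non-zero \cite[Lemma 3.2]{steinberg}.

Let $V_1,\dots,V_r$ be the fundamental irreducible representations of $H_1$, and let $\mathrm{ch}:H_1\to\mathbb A^r$ be given by their characters. By \cite[Theorems 6.11 and 8.1]{steinberg} the map $\mathrm{ch}$ is smooth at regular elements, and the conjugacy class $C$ of $u$ is open in its fibre. Thus $C$ is an open subscheme of the scheme-theoretic fibre.

The ring $A=\OO(S_k)$ is artinian and local. Let $z\in S(A)$ be the universal point. The group $S$ acts on $V_i$ through a character $\omega_i$ of $\ell$-power order, and $\omega_i^{\dim V_i}=1$ because $\det V_i$ is trivial. So either $\omega_i=1$ or $\dim V_i=0$ in $k$. In both cases
\[
\tr(zu\mid V_i)=\omega_i(z)\dim V_i=\tr(u\mid V_i).
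\]
Hence $zu\in C(A)$. The orbit map $H_1\to C$ is flat. Let $A'$ be the local ring of $H_1\times_C\Spec A$ at the point $1\in H_1(k)$. Then $A\to A'$ is faithfully flat, and there is $g\in H_1(A')$ which reduces to $1$ and satisfies $gug^{-1}=zu$. We get $ug^{-1}u^{-1}=zg^{-1}$, and therefore
\[
f(g^{-1})=\chi(z)f(g^{-1}).
\]
Since $f(g^{-1})$ reduces to $f(1)$, it is a unit. Thus $\chi(z)=1$ in $A'$, and so in $A$.
\end{proof}

Let $H'=H_{\scn}\rtimes T$, where $T$ acts by conjugation. This is a reductive group with derived subgroup $H_{\scn}$. We define $\pi:H'\to H$ by $(g,t)\mapsto\iota(g)t$ and $\delta:H'\to T$ by $(g,t)\mapsto t$. The kernel of $\pi$ is central, and we identify it with $T_{\scn}$ through $s\mapsto(s^{-1},\iota(s))$. The restriction of $\delta$ to this kernel is $\iota$. It factors through a map $\bar\iota:\overline T\to T$, where $\overline T=T_{\scn}/S$.

\begin{prop}\label{exotic}
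There is a homomorphism $\epsilon:\Exc(W,H')\to\OO(Z^1(W,\overline T))\otimes\Fl$ such that:
\begin{enumerate}
\item $\epsilon\circ\pi^*$ maps $\Exc(W,H)$ to the constants $\Fl$;
\item $\epsilon\circ\delta^*$ is the pullback of functions along $\bar\iota$, reduced modulo $\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F'\to W$ be a homomorphism from a free group of rank $n$. Restriction to the central torus $\Ker\pi$ gives a map
\begin{equation}\label{restrict}
\Inv(F',H')\to\OO(Z^1(F',T_{\scn}))\otimes\Fl.
\end{equation}
The source is spanned by eigenvectors for $Z^1(F',T_{\scn})\cong T_{\scn}^n$. An eigenvector $f$ of weight $\chi=(\chi_1,\dots,\chi_n)$ is mapped to $f(1)\chi$. The function $g\mapsto f(1,\dots,g,\dots,1)$ on $H_{\scn,k}$ is invariant under conjugation by $H_{\scn}(k)^Q$, and it has weight $\chi_i^{-1}$ under translation by $S$. If $f(1)\neq0$ in $\Fl$, then Lemma \ref{vanishing} shows that every $\chi_i$ is trivial on $S$.

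Hence \eqref{restrict} takes values in the subring $\OO(Z^1(F',\overline T))\otimes\Fl$. The colimit of these subrings over $F'\to W$ is $\OO(Z^1(W,\overline T))\otimes\Fl$, and this defines $\epsilon$. Both properties hold for each $F'$ by construction.
\end{proof}

\begin{lem}\label{tori}
Let $\mathbf T$ be a torus over $E$ on whose cocharacters $W_E$ acts through $Q$. Then $H_1(W,X_*(\mathbf T))\otimes\Zl$ is isomorphic to the pro-$\ell$ completion of $\mathbf T(E)$, functorially in $\mathbf T$. An element of order $\ell$ in $\mathbf T(E)$ has non-zero image in it.
\end{lem}
\begin{proof}
The Pontryagin dual of the first group is $H^1(W,X^*(\mathbf T)\otimes\Ql/\Zl)$. The group $W$ is finitely generated with profinite completion $\Gal(E^{\mathrm{sep}}/E)/P$, and $P$ is pro-$p$. The dual is therefore
\[
H^1(E,X^*(\mathbf T)\otimes\Ql/\Zl)=H^2(E,X^*(\mathbf T))[\ell^\infty].
\]
By Tate--Nakayama duality $H^2(E,X^*(\mathbf T))$ is dual to the completion of $\mathbf T(E)$ with respect to the open subgroups of finite index \cite[Chapter I, \S2]{milne}. The last assertion holds because $\mathbf T(E)$ has an open pro-$p$ subgroup with finitely generated quotient.
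\end{proof}

The function $\omega$ in the next proof is obtained by Langlands' construction of the central character of a parameter, see \cite[\S10.1]{borel}.

\begin{thm}\label{not_onto}
Let $H=\Ghat$. If $\ell$ divides $[Z(E):Z^0(E)]$ then $c_H$ is not surjective.
\end{thm}
\begin{proof}
We may assume that $G$ is quasi-split. Let $\mathbf T$ be the maximal torus of a Borel subgroup of $G$. The maps $T_{\scn}\to\overline T\to T$ are dual to maps of $E$-tori $\mathbf T\to\overline{\mathbf T}\to\mathbf T/Z$. The first of these is the composite of $\mathbf T\to\mathbf T/Z^0$ with an isogeny of degree prime to $\ell$. Choose $x\in Z(E)$ whose class modulo $Z^0(E)$ has order $\ell$. Its image in $\overline{\mathbf T}(E)$ has order $\ell$, and its image in $(\mathbf T/Z)(E)$ is trivial. By Lemma \ref{tori} and the flatness of $\Zl$ over $\ZZ$ there is a class
\[
\nu\in\Ker\bigl(H_1(W,X^*(T))\to H_1(W,X^*(T_{\scn}))\bigr)
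\]
whose image $\bar\nu\in H_1(W,X^*(\overline T))$ is non-zero.

The group $H_1(W,X^*(T))$ consists of the characters of $Z^1(W,T)$ which are trivial on coboundaries. So $\nu$ is an element of $\Inv(W,T)=\Exc(W,T)$, and $\bar\nu$ is a non-trivial character of $Z^1(W,\overline T)$. The function $\delta^*\nu\in\Inv(W,H')$ is invariant under $Z^1(W,T_{\scn})$. By Lemma \ref{obstruction} it descends to an open and closed subscheme of $Z^1(W,H)$. Extending by zero we get $\omega\in\Inv(W,H)$ with $\pi^*\omega=\delta^*\nu$.

Suppose that $\omega=c_H(h)$. Theorem \ref{FSthm} applies to $H'$, so the equality $\pi^*h=\delta^*\nu$ holds in $\Exc(W,H')$. Applying $\epsilon$ we find that $\bar\nu$ is constant in the group algebra $\OO(Z^1(W,\overline T))\otimes\Fl$. This is a contradiction.
\end{proof}

\begin{cor}\label{criterion}
Assume that $G$ is unramified, or that $G$ is absolutely almost simple, or that $\ell\nmid|Q|$. If $\pi_0(Z)_\ell(E)=0$ then $c_{\Ghat}$ is an isomorphism. Otherwise it is not surjective.
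\end{cor}
\begin{proof}
Let $U$ be the subgroup of $\pi_0(Z)_\ell$ killed by $\ell$. Every composition factor of $\pi_0(Z)_\ell$ occurs in $U$. In the first case the Galois group acts on $U$ through a cyclic group. In the second case $U$ has order at most $\ell$ or is $\mathbb F_2^2$. In the third case the action is through a group of order prime to $\ell$. In each case $U$ has a trivial composition factor only if it has a non-zero fixed vector. The first assertion thus follows from Theorem \ref{iso}.

For the second it is enough, by Theorem \ref{not_onto}, to show that the boundary map $\pi_0(Z)_\ell(E)\to H^1(E,Z^0)$ is zero. In the first case it factors through the cohomology of a torus over the ring of integers of $E$, which vanishes by Lang's theorem. In the second case $Z^0$ is trivial. In the third case $H^1(E,Z^0)$ is killed by $|Q|$.
\end{proof}

\section{Torsion}\label{sec_tors}

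In this section $Q$ acts trivially and $H$ is almost simple. We assume that $\ell$ divides both $q-1$ and $|\pi_1(H)|$, and that $H$ is not isomorphic to $\PGL_\ell$ or to any $\SO_{2n+1}$. For $H=\Ghat$ these are the hypotheses of Theorem \ref{intro_tors}. We work over the ring of integers $\oo$ of a sufficiently large finite extension of $\Ql$, with maximal ideal $\mm$. Let $F$ be free on $\sigma,\tau$ and let $r=\sigma\tau\sigma^{-1}\tau^{-q}$.

Let $\Ht$ be the quotient of $H_{\scn}$ by the prime-to-$\ell$ part of $\Ker\iota$. The kernel of $\Ht\to H$ is the non-trivial group $S$ of Section \ref{sec_cent}.

\subsection{A Levi subgroup}
The subgroup constructed here, and the pair $(a,b)$ below, are familiar from the theory of almost commuting elements \cite{BFM}.

\begin{lem}\label{levi}
There is a standard Levi subgroup $L$ of $\Ht$ such that $L_{\der}=\SL_\ell^m$ with $m\geq2$, and $S_0=S\cap L_{\der}$ projects isomorphically onto the centre of each factor.
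\end{lem}
\begin{proof}
Write a central element $z\in H_{\scn}(\oo)$ of order $\ell$ as $\prod\alpha_i^\vee(z_i)$, and call the set of $i$ with $z_i\neq1$ its support. In the numbering of Bourbaki the possible supports are:
\[
\begin{array}{ll}
A_{n-1}: & \{i:\ell\nmid i\};\\
B_n: & \{n\};\\
C_n: & \{i: i\text{ odd}\};\\
D_n: & \{n-1,n\},\text{ and for even $n$ also}\\
 & \{1,3,\dots,n-3,n-1\},\ \{1,3,\dots,n-3,n\};\\
E_6: & \{1,3,5,6\};\\
E_7: & \{2,5,7\}.
\end{array}
\]
Each is a disjoint union of $m$ diagrams of type $A_{\ell-1}$. We have $m=1$ only in types $A_{\ell-1}$ and $B_n$, including $B_2=C_2$, and these have been excluded.

Choose an element of order $\ell$ in $S(\oo)$ with minimal support, and let $L$ be the Levi subgroup with this set of simple roots. Since $H_{\scn}\to\Ht$ has degree prime to $\ell$, we have $L_{\der}=\SL_\ell^m$. By minimality every non-trivial element of $S_0(\oo)\subset\mu_\ell(\oo)^m$ is non-trivial in each factor. The assertion follows.
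\end{proof}

We choose $a,b$ in the first factor $\SL_\ell(\oo)$ such that $b\equiv1$ and $a$ is unipotent modulo $\mm$, and such that $aba^{-1}b^{-q}$ is a scalar $\zeta$ of order $\ell$. If $\ell$ is odd then we take $b=\mathrm{diag}(1,\zeta,\dots,\zeta^{\ell-1})$ and let $a$ be a cyclic permutation matrix; here $b^q=b$. If $\ell=2$ then we take $a=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $b=\mathrm{diag}(\xi,\xi^{-1})$, where $\xi$ has $2$-power order and $\xi^{q+1}=-1$.

\begin{lem}\label{weights}
There are dominant weights $\lambda_1,\lambda_2,\lambda_3$ of $\Ht$ and an integer $0<j<\ell$ with the following properties.
\begin{enumerate}
\item On $L_{\der}$ the weights $\lambda_1$, $\lambda_2$, $\lambda_3$ are the highest weights of the standard representation of the first factor, the $j$-th exterior power of the standard representation of the second factor, and the trivial representation.
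\item On $S$ we have $\lambda_2=\lambda_1$ and $\lambda_3=(q-1)\lambda_1$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{levi} we may choose $j$ and weights satisfying (1) such that $\lambda_2=\lambda_1$ on $S_0$. As $\ell$ divides $q-1$, we also have $\lambda_3=(q-1)\lambda_1$ on $S_0$. Every character of $S/S_0$ extends to $L$, so we can achieve (2) by adding characters of $L$. Finally we add a large multiple of the sum of the positive roots outside $L$. This is a character of $L$ which is trivial on $S$ and positive on the simple coroots outside $L$.
\end{proof}

Let $V_i$ be the Weyl module over $\oo$ of highest weight $\lambda_i$. Let $\eta$ be a central cocharacter of $L$ which is positive on the simple roots outside $L$. The highest $\eta$-weight space $V_i^0\subset V_i$ is a lattice in the irreducible representation of $L$ of highest weight $\lambda_i$. The ranks of these lattices are
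\[
n_1=\ell,\qquad n_2=\tbinom{\ell}{j},\qquad n_3=1.
\]
Choose $t\in\oo^\times$ such that $\eta(t)$ acts on the different $\eta$-weight spaces of each $V_i$ by scalars which are distinct modulo $\mm$. We define $\rho:F\to\Ht(\oo)$ by
\[
\rho(\sigma)=\eta(t)a,\qquad\rho(\tau)=b.
\]
Then $\rho(r)=(\zeta,1,\dots,1)\in\SL_\ell(\oo)^m$.

\subsection{Two estimates}

\begin{prop}\label{upper}
If $f\in J(r)\subset\Inv(F,H)$ then $f(\rho)\in\ell(\zeta-1)\mm$.
\end{prop}
\begin{proof}
Let $f$ come from $h\in\OO(H^3)^H$. The function $(g_1,g_2,g_3)\mapsto h(\eta(t)g_1,g_2,g_3)$ on $L_{\der}^3$ is invariant under conjugation by $L_{\der}$ and under translation of $g_3$ by $S_0$. It is therefore a sum of terms $h_1\otimes\dots\otimes h_m$, where $h_i\in\OO(\SL_\ell^3)^{\SL_\ell}$ has some weight $\chi_i$ under translation of the third variable by $\mu_\ell$, and $\prod\chi_i$ is trivial on $S_0$. Such a term contributes
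\[
(\chi_1(\zeta)-1)\,h_1(a,b,1)\prod_{i\geq2}h_i(1,1,1)
\]
to $f(\rho)$. We may assume that $\chi_1\neq1$. Then $\chi_i\neq1$ for some $i\geq2$ as well.

If $\chi_i\neq1$, then the class function $h_i(1,1,-)$ is a polynomial without constant term in the characters of the exterior powers $\Lambda^1,\dots,\Lambda^{\ell-1}$. These have dimension divisible by $\ell$, and so $h_i(1,1,1)\in\ell\oo$. Moreover, $b$ is trivial and $a$ is unipotent modulo $\mm$, so $h_1(a,b,1)\equiv h_1(1,1,1)\equiv0$ modulo $\mm$. The contribution thus lies in $\ell(\zeta-1)\mm$.
\end{proof}

We regard $\Inv(F,H)$ as an $\OO(H)^H$-algebra through evaluation at $\sigma$. Let $C$ be the completion of $\OO(H)^H$ at the maximal ideal defined by $\rho(\sigma)$ modulo $\mm$. We write a subscript $C$ for the flat base change along $\OO(H)^H\to C$. Evaluation at $\rho$ extends to $\Inv(F,H)_C$.

\begin{prop}\label{lower}
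There is $g\in\Inv(F,H)_C$ which maps to zero in $\Inv(B_q,H)_C$ and satisfies $g(\rho)=n_2(\zeta-1)$.
\end{prop}
\begin{proof}
The algebra $\OO(\Ht)^{\Ht}$ is graded by the finite $\ell$-group $X^*(S)$, and its part of degree zero is $\OO(H)^H$. It is thus finite over $\OO(H)^H$, and the induced map on spectra is injective modulo $\mm$. So $\widetilde C=(\OO(\Ht)^{\Ht})_C$ is a complete local ring.

Let $t_i$ be the scalar by which $\eta(t)$ acts on $V_i^0$. Over the residue field of $\widetilde C$ the characteristic polynomial of $\sigma$ on $V_i$ has $t_i$ as a root of multiplicity exactly $n_i$. Hensel's lemma lifts the corresponding coprime factorisation uniquely to $\widetilde C$. We obtain a spectral projector
\[
e_i\in\End(V_i)\otimes\OO(\Ht)_C
\]
of rank $n_i$, which is a polynomial in $\sigma$ with coefficients in $\widetilde C$. In particular, it is equivariant for conjugation. An element of $S(\oo)$ acts on $V_i$ by a scalar congruent to $1$ modulo $\mm$, so by uniqueness $e_i$ does not change when $\sigma$ is translated by $S(\oo)$. The value of $e_i$ at $\rho$ is the projector onto $V_i^0$ along the other $\eta$-weight spaces. We put
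\[
g=\tr(\tau e_3)\Bigl(\frac{n_2}{\ell}\tr(re_1)-\tr(re_2)\Bigr)\in\Inv(F,\Ht)_C.
\]

Translating $(\sigma,\tau)$ by $(s,s')\in S(\oo)^2$ multiplies $r$ by $s'^{\,1-q}$. By Lemma \ref{weights} (2) this fixes $g$. Since our rings are $\oo$-flat and $S(\oo)$ separates the characters of $S$, we deduce that $g\in\Inv(F,H)_C$.

The preimage of $Z^1(B_q,H)$ in $\Ht^2$ is faithfully flat over $Z^1(B_q,H)$. On this preimage $r$ takes values in $S$, so it acts on $V_1$ and $V_2$ by the same scalar. As $\tr e_1=\ell$ and $\tr e_2=n_2$, the function $g$ vanishes there. Finally, by Lemma \ref{weights} (1) the three traces take the values $1$, $\ell\zeta$ and $n_2$ at $\rho$.
\end{proof}

\begin{thm}\label{torsion}
Under the assumptions of this section $\Exc(W,H)$ has non-zero $\ell$-torsion.
\end{thm}
\begin{proof}
By Lemma \ref{presentation} and Proposition \ref{upper}, evaluation at $\rho$ defines a homomorphism
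\[
\Exc(B_q,H)_C\to\oo/\ell(\zeta-1)\mm.
\]
The integer $n_2=\binom{\ell}{j}$ is not divisible by $\ell^2$. The element $g$ of Proposition \ref{lower} thus has non-zero image in $\Exc(B_q,H)_C$, and it maps to zero in $\Inv(B_q,H)_C$. By flatness $c_H$ is not injective for the group $B_q$ over $\Zl$. Its kernel is $\ell$-power torsion by Corollary \ref{rational}. By Corollary \ref{H2cor} (3) the algebra $\Exc(B_q,H)$ is a retract of $\Exc(W,H)$, which finishes the proof.
\end{proof}

\end{document}
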